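\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\KCF}{K_{\mathcal F}}
\newcommand{\KFA}{K_{\mathfrak A}}
\newcommand{\Supp}{\operatorname{Supp}}
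\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ninv}{\operatorname{ninv}}
\newcommand{\dlog}{d\log}
\newcommand{\step}[1]{\medskip\noindent\textsl{Step #1.}\ }
\newcommand{\case}[1]{\smallskip\noindent\textsl{Case #1.}\ }

\title{Boundedness of Polarized Foliated Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that polarized $\epsilon$-lc adjoint foliated structures of fixed dimension and bounded volume are log bounded, provided that the adjoint parameter stays away from $0$ and $1$ and the boundary coefficients stay away from $0$. The foliation may have any rank and need not be algebraically integrable. This extends a theorem of Chen and Zhu from surfaces to all dimensions, and from finitely many rational parameters to real parameters. The range of the parameter is optimal: compact quotients of the bidisc show that boundedness fails as it tends to $1$.
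\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$. An \emph{integral divisor} is a Weil divisor with integer coefficients. A nef divisor is always understood to be $\bR$-Cartier.

\medskip
A theorem of Birkar says that $\epsilon$-lc varieties $X$ of fixed dimension, with $K_X$ nef and with a nef and big integral divisor $N$, are bounded once $\vol(K_X+N)$ is bounded \cite[Theorem~1.5]{Bir23}. For a foliation $\cF$ on $X$, the divisor that is expected to play the role of $K_X$ is the adjoint divisor
\[\KFA=t(\KCF+B^{\ninv})+(1-t)(K_X+B)\]
of an adjoint foliated structure $\fA=(X,\cF,B,t)$; see \cite{PS19,SS23,Cas25}.

Boundedness theorems for these structures have been proved for surfaces of general type \cite{SS23} and for algebraically integrable foliations, in the Fano case \cite{Cas25} and, birationally, in the general type case \cite{CLSS26}. Chen and Zhu \cite{CZ26} proved the analogue of Birkar's theorem for foliated surfaces. Their proof uses resolution of foliation singularities and the adjoint minimal model program. That program has since been extended to corank one foliations on threefolds \cite{MV26}, but resolution of foliations is not available in general. In this paper we prove the polarized theorem in every dimension and rank, using neither tool.

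\subsection{Boundedness results}
Our main theorem is the following. Log boundedness is meant in the sense of \cite[Definition~2.18]{CZ26}: the variety, the foliation and the support of the boundary vary in a family of finite type.

\begin{thm}[$=$ Theorem~\ref{thm:main}]\label{intro:main}
Let $d$ be a positive integer and let $\epsilon,\delta,v$ be positive real numbers. Consider adjoint foliated structures $\fA=(X,\cF,B,t)$ of dimension $d$ and integral divisors $N$ on $X$ such that
\begin{enumerate}
\item $\fA$ is $\epsilon$-lc,
\item $\delta\le t\le 1-\delta$,
\item every non-zero coefficient of $B$ is at least $\delta$,
\item $N$ is nef and big, and $\KFA+N$ is nef, and
\item $\vol(\KFA+2N)\le v$.
\end{enumerate}
Then these $(X,\cF,B,t)$ are log bounded. If $N\ge0$, the same holds with $\Supp(B+N)$ in place of $\Supp B$.
\end{thm}

If $\KFA$ is nef, then so is $\KFA+N$, and $\vol(\KFA+2N)\le 2^d\vol(\KFA+N)$. Hence Theorem~\ref{intro:main} contains \cite[Theorems~1.2 and~5.9]{CZ26}. It goes further in four ways, of which the last three matter already on surfaces.
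\begin{itemize}
\item The dimension and the rank are arbitrary, with no assumption of algebraic integrability.
\item The parameter $t$ ranges over a real interval instead of a finite set of rational numbers.
\item Hypothesis (4) of \cite[Theorem~5.9]{CZ26}, which asks for $B^{\ninv}$, or a suitable part of it, to have coefficients in a fixed finite set, is removed.
\item Only $\KFA+N$ has to be nef.
\end{itemize}

In the Calabi--Yau case we obtain the following statement on volumes. For nef divisors it is a higher-dimensional counterpart of \cite[Corollary~5.12]{CZ26}.

\begin{cor}[$=$ Corollary~\ref{cor:CY}]\label{intro:CY}
Given $d,\epsilon,\delta$, there is a set $J\subset\bQ^{>0}$, with only finitely many elements below any given bound, that has the following property. If $\fA$ has dimension $d$, satisfies (1)--(3) of Theorem~\ref{intro:main}, and $\KFA\equiv0$, then $\vol(N)\in J$ for every nef and big integral divisor $N$ on $X$.
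\end{cor}

\subsection{The range of the adjoint parameter}
The lower bounds on $t$ and on the coefficients of $B$ are necessary for simple reasons (Remark~\ref{rem:lower}). The upper bound on $t$ is less obvious. If $\cF$ has an invariant prime divisor, for instance if $\cF\ne T_X$ is algebraically integrable, then the $\epsilon$-lc condition forces $t\le1-\epsilon$. One might therefore expect Theorem~\ref{intro:main} to hold on the whole interval $\delta\le t\le1$. It does not.

\begin{thm}[$=$ Theorem~\ref{thm:example}]\label{intro:example}
There are smooth projective surfaces $X_n$ with $K_{X_n}^2\to\infty$, regular rank one foliations $\cF_n$, nef and big Cartier divisors $N_n$, rational numbers $t_n<1$, and a constant $v$, with the following property. For every $t\in[t_n,1]$ the structure $\fA=(X_n,\cF_n,0,t)$ is $1$-lc, $\KFA$ is nef, and $\vol(\KFA+2N_n)\le v$.
\end{thm}

\subsection{Sketch of proof}
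We replace the foliated structure by an ordinary pair. For a suitable nef and big combination $L$ of $\KFA$ and $N$, we show that a general member of a bounded multiple of $L-K_X$ gives an $\epsilon'$-lc pair $(X,\Delta)$ with $K_X+\Delta\sim_\bR L$ (Theorem~\ref{thm:pair}). Birkar's theorem then applies to $(X,\Delta)$.

If $\Delta$ were too singular, a perturbation would produce a pluricanonical form of bounded degree with logarithmic poles, one of them along a divisor $Z$ over $X$. We estimate the log discrepancy $A(Z,\fA)$ from both sides.

For the lower bound, we show that $\ord_Z$ is monomial in coordinates of bounded degree. On such valuations the foliated log discrepancy is given by orders of functions of bounded degree. Dirichlet approximation then turns the $\epsilon$-lc condition into a bound $A(Z,\fA)\ge c\|\ord_Z\|$, where the norm measures the orders of vanishing of sections along $Z$.

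For the upper bound, we prove that $\KCF$ plus the polar divisor of the form has, asymptotically, sections with a logarithmic pole along $Z$ (Theorem~\ref{thm:sections}). This is the main step. We degenerate the foliation to the normal bundle of $Z$, where the theorem of Campana and P\u aun \cite{CP19} provides sections. We then lift these sections by means of Wronskians along the leaves. It follows that $A(Z,\fA)/\|\ord_Z\|$ is small, which is a contradiction.

\medskip\noindent
\textbf{\sffamily Structure of the paper.} Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:places} provides the tools for the lower bound, and Section~\ref{sec:sections} those for the upper bound. Theorem~\ref{intro:main} and Corollary~\ref{intro:CY} are proved in Section~\ref{sec:bdd}, and Theorem~\ref{intro:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
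In this section $X$ is a normal projective variety of dimension $d$ with function field $K$. All valuations are trivial on $\bC$. A \emph{divisorial valuation} is a positive rational multiple of $\ord_E$ for a prime divisor $E$ over $X$.

\subsection{Divisors and sections}
We write $K^*\otimes\bR$ multiplicatively. For an $\bR$-divisor $D$ on $X$ and a valuation $u$, we regard $H^0(D)$ as a subspace of $K$ and set
\[\Gamma(D):=\{\varphi\in K^*\otimes\bR\mid \dv\varphi+D\ge0\},\qquad h_D(u):=\inf_{\varphi\in\Gamma(D)}u(\varphi).\]
The \emph{rational} elements of $\Gamma(D)$ are the $f^{1/k}$ with $0\ne f\in H^0(kD)$. We call $D$ big if it has positive volume; it need not be $\bR$-Cartier.

We use two standard facts. If $D$ is big, then on any finite set of valuations each element of $\Gamma(D)$ can be approximated by rational elements. If $D$ is nef and big, then $u(\varphi)\ge-u(D)$ for $\varphi\in\Gamma(D)$, and on any finite set of divisorial valuations a single $\varphi$ can be chosen arbitrarily close to equality.

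\subsection{Logarithmic orders}
Let $\tau$ be a non-zero rational form, pluricanonical form or polyvector field, and let $E$ be a prime divisor over $X$. We write $\mult_E\tau$ for the usual order of vanishing. For $u=\ord_E$ we write $u(\tau)$ for the order with respect to the lattice $\Omega^1(\log E)$ at the generic point of $E$, and we extend this to divisorial valuations by homogeneity. Logarithmic orders are unchanged in finite field extensions, and $u(\dlog f)\ge0$ for all $f\in K^*$.

Let $\omega$ be a rational $d$-form and $\xi$ a rational $r$-vector field. Then $u(\iota_\xi\omega)=u(\xi)+u(\omega)$, and
\begin{equation}\label{eq:logorder}
u(\omega)=\sup_z u\Big(\frac{\omega}{\dlog z_1\wedge\dots\wedge\dlog z_d}\Big),\qquad
u(\xi)=\inf_z u\big(\xi(\dlog z_1\wedge\dots\wedge\dlog z_r)\big),
\end{equation}
where $z$ runs over tuples of algebraically independent elements of $K$. For an arbitrary real valuation we take \eqref{eq:logorder} as a definition; compare \cite{JM12,Tem16}.

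\begin{lem}\label{lem:real}
Let $w$ be a non-trivial real valuation of $K$ with $w(\omega)<\infty$.
\begin{enumerate}
\item If $w(K^*)$ is discrete, then $w$ is a real multiple of some $\ord_E$.
\item Let $D$ be a Cartier divisor on $X$ and let $m>0$. If $u(\omega)+u(D)\ge m\,u(\xi)$ for all divisorial $u$, then the same inequality holds for $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be a model that is smooth at the centre of $w$, and let $\Sigma$ be a reduced simple normal crossing divisor there, possibly empty. Taking local coordinates in \eqref{eq:logorder} gives
\begin{equation}\label{eq:retract}
w(\dv_U\omega+\Sigma)\le w(\omega).
\end{equation}
Blowing up a centre of codimension at least two increases $w(\dv_U\omega)$ by a positive element of $w(K^*)$. If this group is discrete, the process must stop. This proves (1).

For (2), fix $\gamma>0$ and choose $z_1,\dots,z_d$ such that $\lambda:=\omega/\dlog z$ has $w(\lambda)\ge w(\omega)-\gamma$. Put $\xi_I:=\xi(\dlog z_I)$ for $|I|=r$. Since $\iota_\xi\omega=\lambda\sum\pm\xi_I\dlog z_{I^c}$, every divisorial $u$ satisfies
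\[u(\xi)\ge u(\lambda)+\min_I u(\xi_I)-u(\omega).\]
Choose a log smooth model $(U,\Sigma)$ such that $\Sigma$ contains the centre of $w$ and the supports of $D$, $\omega$, $\lambda$ and the non-zero $\xi_I$. Let $u$ be the monomial valuation along the stratum of $\Sigma$ containing the generic point of that centre, with rational weights tending to the values of $w$ on the components. Then $u$ tends to $w$ on $D,\lambda,\xi_I$, and $u(\omega)$ tends to the left side of \eqref{eq:retract}. Hence $w(\omega)+w(D)\ge m(w(\xi)-\gamma)$.
\end{proof}

The next lemma is the usual approximation by multiplier ideals.

\begin{lem}\label{lem:round}
Let $Y$ be a smooth projective model of $K$ and $H$ a very ample divisor on $Y$. For every $\varphi\in K^*\otimes\bR$ and every divisorial $\nu$ there is $g\in K^*$ such that
\[u(g)+u(\omega)+(d+1)u(H)>u(\varphi)\quad\text{for all divisorial }u,\]
and $\nu(g)+\nu(\dv_Y\omega+(d+1)H)\le\nu(\varphi)$.
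\end{lem}
\begin{proof}
Choose an integral divisor $Q$ with $\Theta:=Q+\dv\varphi\ge0$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\cO_Y(\dv\omega+(d+1)H+Q)\otimes\cJ(\Theta)$ is globally generated. Each of its non-zero sections satisfies the first inequality, by the definition of $\cJ(\Theta)$. Subadditivity \cite[Theorem~9.5.20]{Laz04} gives $\cO_Y(-\lceil n\Theta\rceil)\subseteq\cJ(n\Theta)\subseteq\cJ(\Theta)^n$ for all $n$, so $\nu(\cJ(\Theta))\le\nu(\Theta)$. Thus a general section satisfies the second inequality.
\end{proof}

\subsection{Initial forms}
Let $\nu=\ord_Z$, with uniformizer $\pi$. The associated graded ring of $K$ is $\bC(Z)[\bar\pi^{\pm1}]$. We denote its fraction field by $\bar K$, and the initial form of $f\in K^*$ by $\bar f$. For a subspace $V\subseteq K$, let $\overline V$ be the span of the initial forms of its elements. Then $\dim\overline V=\dim V$.

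The rule $\dlog f\mapsto\dlog\bar f$ identifies $\Omega^1(\log Z)\otimes\bC(Z)$ with the $1$-forms of weight zero on $\bar K$. So every $\tau$ as above has a non-zero initial form $\bar\tau$ on $\bar K$, homogeneous of weight $\nu(\tau)$. A wedge product, contraction or Lie derivative of initial forms is either zero or the initial form of the corresponding expression. The restriction of $\nu$ to a subfield is divisorial or trivial, and initial forms are compatible with this restriction.

\begin{lem}\label{lem:initial}
Let $\sigma$ be a rational pluricanonical form with $u(\sigma)\ge0$ for all divisorial $u$, and with $\nu(\sigma)=0$. Then $w(\bar\sigma)\ge0$ for all divisorial valuations $w$ of $\bar K$.
\end{lem}
\begin{proof}
On a log resolution containing $Z$, the form $\sigma$ has logarithmic poles along a simple normal crossing divisor, and hence so does its residue on $Z$. The form $\bar\sigma$ on $Z\times\bP^1$ is the product of this residue with a power of $\dlog\bar\pi$.
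\end{proof}

\subsection{Adjoint foliated structures}
We follow \cite[\S2]{CZ26}. Let $\cF$ be a foliation of rank $r$ on $X$, and let $\xi$ be a rational section of $\det T_\cF$. We take $K_X=\dv\omega$ and $\KCF=-\dv\xi$. For a prime divisor $E$ over $X$, put $\epsilon_\cF(E)=0$ if $E$ is invariant and $\epsilon_\cF(E)=1$ otherwise. Then $\ord_E(\xi)=\mult_E\xi-\epsilon_\cF(E)$ and $\ord_E(\omega)=\mult_E\omega+1$. The non-invariant part of a divisor $B$ is $B^{\ninv}$.

An \emph{adjoint foliated structure} $\fA=(X,\cF,B,t)$ has $B\ge0$ and $t\in[0,1]$, and
\[\KFA=(1-t)K_X+t\KCF+B',\qquad B':=tB^{\ninv}+(1-t)B,\]
is required to be $\bR$-Cartier. Its log discrepancy function is
\begin{equation}\label{eq:A}
A(u,\fA)=(1-t)u(\omega)-t\,u(\xi)-u(\KFA).
\end{equation}
It is \emph{$\epsilon$-lc} if $A(\ord_E,\fA)\ge\epsilon$ for all prime divisors $E$ over $X$.

The following is \cite[Theorem~1.3]{CP19}, applied to the quotient of the orbifold cotangent bundle that $\cF$ defines; see also \cite[Theorem~5.3]{ACSS21}.

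\begin{thm}[Campana--P\u aun]\label{thm:CP}
Let $(Y,\Delta)$ be a projective log smooth pair with rational coefficients in $[0,1]$. If $K_Y+\Delta$ is pseudo-effective, then so is $\KCF+\Delta^{\ninv}$ for every foliation $\cF$ on $Y$.
\end{thm}

\subsection{Boundedness}
We quote two results.

\begin{thm}[{Birkar \cite[Corollary~1.2 and Theorem~1.5]{Bir23}}]\label{thm:Birkar}
Fix $d$ and positive real numbers $\epsilon,\delta,v$. Let $N$ denote a nef and big integral divisor on a projective variety $X$ of dimension $d$.
\begin{enumerate}
\item There are positive integers $m_0,l_0$, depending only on $d,\epsilon$, such that if $X$ is $\epsilon$-lc, then $|m_0K_X+l_0N+Q|$ is birational for every pseudo-effective integral divisor $Q$.
\item Suppose that $(X,\Delta)$ is $\epsilon$-lc, that the non-zero coefficients of $\Delta$ are at least $\delta$, that $K_X+\Delta$ is nef, and that $\vol(K_X+\Delta+N)\le v$. Then $(X,\Supp\Delta)$ lies in a bounded family.
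\end{enumerate}
\end{thm}

\begin{prop}[{\cite[Proposition~2.19]{CZ26}, \cite[Proposition~3.36]{Cas25}}]\label{prop:criterion}
A set of $d$-dimensional adjoint foliated structures $(X,\cF,B,t)$ is log bounded if each $X$ carries a very ample divisor $A$ for which $A^d$, $A^{d-1}\cdot\Supp B$ and $A^{d-1}\cdot\KCF$ are uniformly bounded from above.
\end{prop}

\section{Log canonical places of bounded degree}\label{sec:places}
No foliation appears in this section. Its results are close to the threshold bounds of Birkar \cite{Bir21}, to the estimates for signed pairs that Jiao \cite{Jiao26} and Bie--Du--Yu \cite{BDY26} obtain by successive projections, and to the quasi-monomiality conjecture of Jonsson and Musta\c t\u a \cite{JM12}, for which see \cite{ZV26}. We claim no priority for them, and we prove them in the form needed later.

Let $P\ge0$ be an $\bR$-divisor on $X$ with $\vol(P)\le c$, such that $H^0(P)$ contains algebraically independent elements $x_1,\dots,x_d$. Put $\omega:=dx_1\wedge\dots\wedge dx_d$. We say that $\varphi$ has \emph{size at most $a$} if $\varphi=\varphi_1/\varphi_2$ with $\varphi_1,\varphi_2\in\Gamma(aP)$. We call it \emph{rational} if $\varphi_1$ and $\varphi_2$ are. Set
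\[\|u\|:=\sup\{u(\varphi)\mid\varphi\text{ has size at most }1\}.\]
A divisorial valuation is \emph{monomial in} $y_1,\dots,y_d\in K$ if $\bar y_1,\dots,\bar y_d$ are algebraically independent. Equivalently, its restriction to $\bC(y_1,\dots,y_d)$ is a monomial valuation. In that case the $\dlog y_i$ form a basis of its logarithmic lattice.

\subsection{Coordinates of bounded degree}
By a \emph{filtration} in a field we mean an increasing sequence of finite-dimensional subspaces $\cN_k\ni1$ with $\cN_k\cN_l\subseteq\cN_{k+l}$.

\begin{lem}\label{lem:count}
Let $\cH_\bullet\subseteq\cN_\bullet$ be filtrations in a function field of transcendence degree $n$, with $\limsup n!\dim\cN_k/k^n\le c$.
\begin{enumerate}
\item If $\cN_k$ contains a transcendence basis, then $\dim\cN_k\le ck^n+n$.
\item Suppose that $\dim\cH_k\ge k^n/n!$, and that a valuation $w$ satisfies $|w|\le\eta k$ on $\cH_k\setminus0$, for all $k$. Then $|w|\le2\lceil2^nc\rceil\eta k$ on $\cN_k\setminus0$ for all $k$.
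\end{enumerate}
\end{lem}
\begin{proof}
In (1), the image of the map given by $\cN_k$ is a non-degenerate $n$-fold of degree at most $ck^n$. Its degree exceeds its codimension, which gives the bound.

For (2), put $e:=\lceil2^nc\rceil$ and suppose that $g\in\cN_k$ has $|w(g)|>2e\eta k$. Replacing $g$ by a power, we may take $k$ arbitrarily large. The subspaces $g^j\cH_{ek}\subseteq\cN_{2ek}$, for $0\le j\le e$, have disjoint sets of values, so their sum is direct. Letting $k\to\infty$ gives $e+1\le2^nc$, which is false.
\end{proof}

\begin{prop}\label{prop:coordinates}
There is $m$, depending only on $d$ and $c$, with the following property. Let $\varphi$ be rational of size at most $c$. Suppose that $u(\omega)+u(\varphi)\ge0$ for all divisorial $u$, with equality for $\nu=\ord_Z$. Then $\nu$ is monomial in some $y_1,\dots,y_d\in\bC[x_1,\dots,x_d]$ of degree at most $m$.
\end{prop}
\begin{proof}
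All initial forms are taken with respect to $\nu$. Let $K_i:=\bC(x_1,\dots,x_i)$ and $\omega_i:=dx_1\wedge\dots\wedge dx_i$. Let $\cG^i_k\subseteq\bar K_i$ be the span of the initial forms of the polynomials of degree at most $k$ in $x_1,\dots,x_i$. It has dimension $\binom{k+i}{i}$.

We prove by induction on $i$ that for every $\eta\in(0,1]$ there is $m=m(i,\eta)$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\cG^i_m$ contains a transcendence basis of $\bar K_i$;
\item[(b)] some divisorial valuation $w$ of $\bar K_i$ has $w(\bar\omega_i)=-1$, and $|w|\le\eta k$ on $\cG^i_k\setminus0$ for all $k$.
\end{enumerate}
For $i=0$, (a) holds. Let $i\ge1$ and write $\cG_k:=\cG^i_k$.

\step1 We describe $\bar K_i$ as a rational function field in one variable.

Let $\partial$ be the initial form of $\partial/\partial x_i$. It is a non-zero derivation of $\bar K_i$ that kills $\bar K_{i-1}$ and maps $\cG_k$ to $\cG_{k-1}$. Let $K'\subset\bar K_i$ be its kernel, a finite extension of $\bar K_{i-1}$. Since $\partial$ is locally nilpotent on $\bigcup\cG_k$, there is $z\in\bar K_i$ with $\partial z=1$, and $\bar K_i=K'(z)$. Every element of $\cG_k$ is a polynomial in $K'[z]$ of degree at most $k$. Its leading coefficient is, up to a scalar, one of its derivatives, and so lies in $\cN_k:=\cG_k\cap K'$. Contracting with $\partial$ shows that $\bar\omega_i=\bar\omega_{i-1}\wedge dz$.

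If $\deg_z\le\eta k$ on $\cG_k$ for all $k$, then $w=-\deg_z$ satisfies (b). So assume that some $F\in\cG_l$ has degree $e>\eta l$. The subspaces $\cN_{jl}\,\partial^a(F^j)\subseteq\cG_{2jl}$, for $0\le a\le je$, have a direct sum. Therefore
\[\limsup(i-1)!\dim\cN_k/k^{i-1}\le c':=2^i/\eta.\]
Put $\theta:=\eta^2/3$, and apply the induction hypothesis with $\eta':=\theta/(2\lceil2^{i-1}c'\rceil)$.

\step2 Suppose that (a) holds for $i-1$.

For $m\ge m(i-1,\eta')$, Lemma~\ref{lem:count}(1) gives $\dim\cN_m\le c'm^{i-1}+i-1$. This is less than $\binom{m+i}{i}$ when $m$ is large in terms of $i$ and $\eta$. Then $\cG_m\not\subseteq K'$, so (a) holds for $i$.

\step3 Suppose that (b) holds for $i-1$, with valuation $w'$.

Extend $w'$ to a splitting field $K''$ of $F$ over $K'$, and let $p_1,\dots,p_e$ be the roots of $F$. By Lemma~\ref{lem:count}(2), $|w'|\le\theta k$ on $\cN_k\setminus0$.

Let $G\in\cG_k$ have degree $e'\le k$, and let $a_F\in\cN_l$ be the leading coefficient of $F$. The resultant $a_F^{e'}\prod_jG(p_j)$ is invariant under translation. It is therefore also the resultant in $T$ of $\sum\partial^aF\,T^a/a!$ and $\sum\partial^aG\,T^a/a!$, and so lies in $\cG_{e'l+ek}\cap K'\subseteq\cN_{2kl}$. It follows that $\sum_jw'(G(p_j))\ge-3\theta kl$. Thus
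\begin{equation}\label{eq:root}
w'(G(p_j))\ge-\eta k
\end{equation}
for some $j$. For each $j$ this inequality defines a $\bC$-subspace of $\cG_k$, so one $j$ serves for all $G\in\cG_k$. Taking powers shows that this $j$ also serves for every divisor of $k$. Hence a single root $p$ satisfies \eqref{eq:root} for all $k$ and $G$.

Define $w$ on $K''(z)$ by $w(\sum c_a(z-p)^a):=\min w'(c_a)$. Applying \eqref{eq:root} to the derivatives of $G\in\cG_k\setminus0$ gives $w(G)\ge-\eta k$, and the leading coefficient gives $w(G)\le\theta k$. Finally, $\bar\omega_i=\bar\omega_{i-1}\wedge d(z-p)$, so $w(\bar\omega_i)=-1$. The restriction of $w$ to $\bar K_i$ satisfies (b), and the induction is complete.

\step4 We exclude (b) for $i=d$ and small $\eta$.

Given $w$ as in (b), extend it to $\bar K$. Lemma~\ref{lem:count}(2), applied to $\cG^d_k\subseteq\overline{H^0(kP)}$, gives $|w(\bar\varphi)|\le4c\lceil2^dc\rceil\eta$. If this is less than $1$, then $w(\bar\omega)+w(\bar\varphi)<0$. This contradicts Lemma~\ref{lem:initial}, applied to a power of $\varphi\omega$. So (a) holds, which is the assertion.
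\end{proof}

\subsection{Approximation by integral valuations}
The Newton polygon argument below is also used in \cite{BDY26}.

\begin{lem}\label{lem:Dirichlet}
Given $d,c,m$ and $\eta>0$, there is $C$ with the following property. Let $\nu$ be monomial in $y_1,\dots,y_d\in H^0(mP)$. Then there are a number $q>0$ with $q\|\nu\|\le C$, and a finite set $\cU$ of $\bZ$-valued divisorial valuations monomial in $y_1,\dots,y_d$, such that
\[\min_{u\in\cU}u(\varphi)\le q\,\nu(\varphi)+\eta\qquad\text{for every $\varphi$ of size at most }1.\]
\end{lem}
\begin{proof}
Fix an integer $e\ge d!(c+d)(m+1)^d$, and let $g_1,g_2\in H^0(kP)\setminus0$. The products $y^\gamma g_1^jg_2^{e-j}$ with $|\gamma|\le ek$ and $0\le j\le e$ lie in $H^0((m+1)ekP)$. By Lemma~\ref{lem:count}(1) they are linearly dependent. So the minimal polynomial of $g:=g_1/g_2$ over $\bC(y)$ can be written as $\sum_{j=0}^{e'}c_j(y)T^{e'-j}$, with $e'\le e$ and with polynomials $c_j$ of degree at most $ek$. In particular, $[K:\bC(y)]\le e$.

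For $\alpha\in\bQ^d\setminus0$, let $\nu_\alpha$ be the monomial valuation of $\bC(y)$ with weights $\alpha$. Let $\cU_\alpha$ be the finite set of its extensions to $K$. The Newton polygon gives
\[\min_{u\in\cU_\alpha}u(g)=\min_{j\ge1}\frac{\nu_\alpha(c_j)-\nu_\alpha(c_0)}{j}.\]
Hence, for every $\varphi$ of size at most $1$, the function $\alpha\mapsto\min_{\cU_\alpha}u(\varphi)$ is positively homogeneous and $2e$-Lipschitz in the sup norm.

Let $\beta:=(\nu(y_i))_i$. Then $\nu\in\cU_\beta$, so $\|\nu\|\le2e|\beta|$. Fix an integer $Q\ge\max\{2,\,2e\cdot e!/\eta\}$. Dirichlet's theorem, applied to $\beta/|\beta|$, gives $\alpha\in\bZ^d\setminus0$ and a rational $q'>0$ with $q'|\beta|\le Q^d$ and $|q'\beta-\alpha|\le1/Q$. Take $q:=e!\,q'$ and $\cU:=\cU_{e!\alpha}$. The members of $\cU$ are $\bZ$-valued because their ramification indices are at most $e$.
\end{proof}

\section{Sections along log canonical places}\label{sec:sections}
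The following theorem is a version of Theorem~\ref{thm:CP} that keeps track of one divisor. It makes no assumption on the singularities of $X$ or $\cF$.

\begin{thm}\label{thm:sections}
Let $\cF$ be a foliation on a normal projective variety $X$, with $\KCF=-\dv\xi$. Assume that
\begin{enumerate}
\item $\sigma$ is a rational $n$-canonical form with $u(\sigma)\ge0$ for all divisorial $u$,
\item $\nu=\ord_Z$ satisfies $\nu(\sigma)=0$,
\item $G\ge0$ is an $\bR$-divisor on $X$ with $\dv_X\sigma+nG\ge0$, and
\item $\Lambda:=\KCF+G$ is big.
\end{enumerate}
Then $h_\Lambda(\nu)\le\nu(\xi)$.
\end{thm}

Steps 2 and 3 of the proof replace Seidenberg's theorem on derivations and integral closure \cite{Sei66}, and its version for Pfaff fields \cite{ADK08}, for a ring that need not be finitely generated. In place of height one primes we use a Shilov boundary, as in \cite{Ber90}.

\begin{proof}
The case of rank $0$ is trivial, so let $\cF$ have rank $r\ge1$. Write $\sigma=\phi\,\omega^{\otimes n}$, and put
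\[\theta:=\iota_\xi\omega,\qquad Q:=\dv\theta=K_X-\KCF.\]
With two new variables $y,s$, define
\[\cR:=\bigoplus_{a,k\ge0}H^0(aQ+k\Lambda)\,y^as^k,\qquad
\cG:=\bigoplus_{a,k\ge0}\overline{H^0(aQ+k\Lambda)}\,y^as^k.\]
The ring $\cG$ is graded by the degrees in $\bar\pi,y,s$. By (3), $\bar\phi y^ns^n\in\cG$.

Realize $Z$ as a smooth divisor on a resolution $U\to X$. Then $T:=Z\times\bP^1$ is a model of $\bar K$. Fix a $\mathbb G_m$-invariant very ample divisor $H\ge0$ on $T$.

\step1 We construct an affine open set $T^\circ=Z^\circ\times\mathbb G_m$, with coordinate ring $\cO$, and a homogeneous element $b\in\cG$ of positive degree in $s$, such that
\begin{enumerate}
\item[(i)] $\cG[1/b]=\cO[y^{\pm1},s^{\pm1}]$, and $T^\circ$ avoids $H$ and the divisors of $\bar\omega,\bar\xi,\bar\sigma$;
\item[(ii)] some basis $\partial_1,\dots,\partial_d$ of the vector fields on $T^\circ$, extended by $\partial_iy=\partial_is=0$, satisfies $b\,\partial_i\cG\subseteq\cG$;
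\item[(iii)] $bg\in\cG$ whenever $g\in\cG[1/b]$ is integral over $\cG$.
\end{enumerate}

The poles on $U$ of the coefficients of elements of $\cR$ lie on a fixed divisor. So $\cG\subseteq\cO[y^{\pm1},s^{\pm1}]$ if $Z^\circ$ is small. Since $\Lambda$ is big, every homogeneous element of the larger ring is a quotient of homogeneous elements of $\cG$. Let $b$ be a common denominator for a finite set of generators, and remove the zeros of $b$ from $Z^\circ$. This gives (i). We remain free to replace $b$ by a homogeneous multiple and to shrink $Z^\circ$ accordingly.

Take a basis of $T_U(-\log Z)$ at the generic point of $Z$. Each member increases poles on $X$ by at most a fixed divisor, so it preserves $\cR$ after multiplication by a fixed homogeneous element of $\cR$. Passing to initial forms gives (ii).

For (iii), it suffices to treat a homogeneous integral element $g\bar\pi^iy^as^k$ with $g\in\bC(Z)^*$. Put $D:=aQ+k\Lambda+i\dv_X\pi$. There is an equation $g^m+c_1g^{m-1}+\dots+c_m=0$ in which each non-zero $c_l$ is the restriction to $Z$ of some $\tilde c_l\in H^0(lD)$. Let $m':=2\cdot m!$, let $\tilde c$ be a general linear combination of the $\tilde c_l^{\,m'/l}$, and put $\Theta:=\frac1{m'}\dv_U\tilde c$. On every model of $Z$ we have $\dv g\ge\min_l\frac1l\dv c_l$. Hence $g$ is a section of the fractional multiplier ideal $\cJ(Z,\Theta|_Z)$.

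Fix an integral divisor $A\ge0$ on $U$, not containing $Z$, with $A-K_U-Z$ ample. Let $\varrho:U'\to U$ be a log resolution of $Z+\Theta$, and let $Z'$ be the strict transform of $Z$. Then $g$ is a section of the restriction to $Z'$ of
\[K_{U'}+Z'+\varrho^*(A-K_U-Z)-\lfloor\varrho^*\Theta\rfloor.\]
Since $\Theta\sim_\bQ0$, Kawamata--Viehweg vanishing lifts $g$ to a function $\tilde g$ with $\dv_U\tilde g+A\ge\lfloor\Theta\rfloor$. Writing $A_X$ for the image of $A$ on $X$, we get
\[\tilde g\pi^i\in H^0(aQ+k\Lambda+A_X+\Supp\Lambda).\]
Fix $0\ne f_0\in H^0(k_0\Lambda-A_X-\Supp\Lambda)$. Multiplying $b$ by $\bar f_0s^{k_0}$ gives (iii).

\step2 We show that $\cG$ is closed under Wronskians along the leaves.

For a rational vector field $\partial$ tangent to $\cF$, the Lie derivative $L_\partial\theta$ is a multiple of $\theta$. Set
\[\partial y:=(L_\partial\theta/\theta)\,y,\qquad\partial s:=0.\]
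This is the Bott connection; the lift is $K$-linear and respects brackets. Choose a $K$-basis $\xi_1,\dots,\xi_r$ of $T_\cF$ with $\xi_1\wedge\dots\wedge\xi_r=\xi$. For $j\ge1$, put $p:=\binom{j+r}{r}$ and $e:=jp/(r+1)$, and define
\[W(g_1,\dots,g_p):=\det\big(\xi_1^{\alpha_1}\cdots\xi_r^{\alpha_r}g_i\big)_{|\alpha|\le j,\ 1\le i\le p}.\]
A change of basis with determinant $\lambda$ acts on the rows by a block triangular matrix with determinant $\lambda^e$. So $W$ depends only on $\xi$. The Leibniz rule gives the first identity below. If $\xi(dz)\ne0$, where $dz=dz_1\wedge\dots\wedge dz_r$, then the basis dual to the $dz_i$ gives the second:
\begin{equation}\label{eq:W}
W(fg_1,\dots,fg_p)=f^pW(g_1,\dots,g_p),\qquad W\big((z^\alpha)_{|\alpha|\le j}\big)\in\bC^*\cdot\xi(dz)^e.
\end{equation}

Let $E\subset X$ be a prime divisor with local equation $\varpi$, and put $y_0:=y\varpi^{-\mult_E\theta}$. Local sections of $T_\cF$ preserve $\cO_{X,E}[y_0]$. An element of $\cR$ of degree $k$ in $s$ lies in $\varpi^{-\lfloor k\mult_E\Lambda\rfloor}s^k\cO_{X,E}[y_0]$. Since $\KCF\le\Lambda$, it follows that $s^eW(g_1,\dots,g_p)\in\cR$ whenever the $g_i\in\cR$ have the same degree in $s$.

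Now take a basis of $T_\cF\cap T_U(-\log Z)$ at the generic point of $Z$. Its initial forms are independent, and they span the foliation $\bar\cF$ on $T$ defined by $\bar\xi$. Their lifts are the Bott lifts for $\bar\theta=\iota_{\bar\xi}\bar\omega$. Computing in this basis, we see that the Wronskian $\overline W$ of initial forms is either zero or the initial form of the Wronskian. By multilinearity,
\begin{equation}\label{eq:closed}
s^e\,\overline W(g_1,\dots,g_p)\in\cG\qquad\text{for $g_i\in\cG$ of the same degree in $s$.}
\end{equation}

\step3 We find a set of valuations that detects membership in $\cG$, and at which $s\bar\xi$ is regular.

Let $\cV$ be the set of semivaluations $w:\cG\to[0,\infty]$ with $w(b)=1$. It is compact for pointwise convergence, and its members extend to $\cG[1/b]$. Put $\mu(g):=\min_{w\in\cV}w(g)$.

If $g\in\cG[1/b]$ is not integral over $\cG$, some Krull valuation $w_1$ is non-negative on $\cG$ and negative on $g$. Then $w_1(b)>0$, and $w(f):=\sup\{q\in\bQ\mid w_1(f)\ge q\,w_1(b)\}$ defines a member of $\cV$ with $w(g)\le0$. By (iii), we conclude that
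\begin{equation}\label{eq:member}
\mu(g)>1\ \Longrightarrow\ g\in\cG.
\end{equation}
We may now scale by powers of $b$ in \eqref{eq:closed} and in (ii). For $g_i$ of the same degree in $s$, and for any $g$, this gives
\begin{equation}\label{eq:mu}
\mu\big(s^e\overline W(g_1,\dots,g_p)\big)\ge p\big(\min_i\mu(g_i)-2\big),\qquad\mu(\partial_ig)\ge\mu(g)-3.
\end{equation}

By Zorn's lemma and compactness, there is a minimal closed set $\cS\subseteq\cV$ on which every $s$-homogeneous $g\in\cG[1/b]$ attains the value $\mu(g)$. We claim that each $w\in\cS$ satisfies
\begin{equation}\label{eq:local}
w\big(s^e\overline W(g_1,\dots,g_p)\big)\ge p\big(\min_iw(g_i)-2\big),\qquad w(\partial_ig)\ge w(g)-3
\end{equation}
for $g_i,g\in\cO[y^{\pm1}]$.

Suppose that the first inequality fails. Then there are $\gamma\in\bR$ and an open neighbourhood $\Omega$ of $w$ in $\cS$ such that every $w'\in\Omega$ has $w'(g_i)>\gamma$ for all $i$ and $w'(s^e\overline W(g_1,\dots,g_p))<p(\gamma-2)$. By minimality, some $s$-homogeneous $f$ attains the finite value $\mu(f)$ on $\cS$ only inside $\Omega$, say at $w'$. For $F=f^l$ with $l\gg0$, compactness of $\cS\setminus\Omega$ gives $\mu(Fg_i)\ge\mu(F)+\gamma$. But by \eqref{eq:W},
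\[w'\big(s^e\overline W(Fg_1,\dots,Fg_p)\big)<p\big(\mu(F)+\gamma-2\big),\]
contradicting \eqref{eq:mu}. For the second inequality, argue in the same way with $w'(g)>\gamma$ and $w'(\partial_ig)<\gamma-3$ on $\Omega$. The identity $F^2\partial_ig=F\partial_i(Fg)-Fg\,\partial_iF$ gives $\mu(F^2\partial_ig)\ge2\mu(F)+\gamma-3$, which fails at $w'$. The claim follows.

Let $w\in\cS$. By \eqref{eq:local}, the prime ideal $\{g\in\cO\mid w(g)=\infty\}$ is stable under all vector fields, so it is zero. Thus $w$ induces a real valuation of $\bar K$. For fixed $g\in\bar K^*$, the function $w\mapsto w(g)$ is continuous on $\cS$, hence bounded. The second inequality in \eqref{eq:local} extends to $\bar K$, and gives $w(\bar\omega)\le w(\bar\omega(\partial_1,\dots,\partial_d))+3d$. So there is a constant $C\ge0$ with
\begin{equation}\label{eq:finite}
w(\bar\omega)+(d+2)w(H)\le C\qquad\text{for all }w\in\cS.
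\end{equation}
By \eqref{eq:W}, the first inequality in \eqref{eq:local} extends to $g_i\in\bar K^*y^\bZ$. Apply it to the monomials $z^\alpha$ and let $j\to\infty$. Since $p/e\to0$, we obtain
\begin{equation}\label{eq:regular}
w\big(s\,\bar\xi(dz_1\wedge\dots\wedge dz_r)\big)\ge0\qquad\text{for $z_i\in\bar K^*y^\bZ$ with }w(z_i)\ge0.
\end{equation}

\step4 We produce sections on $T$.

For a prime divisor $E$ over $T$, put
\[\delta_E:=\max\{0,-\tfrac1n\mult_E\bar\sigma\},\qquad\kappa_E:=-\mult_E\bar\xi+\epsilon_{\bar\cF}(E)\,\delta_E.\]
Lemma~\ref{lem:initial} gives $\delta_E\le1$, and therefore $\kappa_E\le-\ord_E(\bar\xi)$. We claim that for every $m\ge1$ there is $\rho\in\bar K^*$ such that
\begin{equation}\label{eq:rho}
\ord_E(\rho)+\ord_E(\bar\omega)+(d+2)\ord_E(H)+m\kappa_E>0\qquad\text{for all $E$ over }T.
\end{equation}

Let $T'\to T$ be a log resolution of $\bar\sigma$. Then $K_{T'}+\sum\delta_EE$ is $\bQ$-linearly equivalent to an effective divisor. By Theorem~\ref{thm:CP}, $\sum\kappa_EE$ is pseudo-effective on $T'$. So the sum of $m\sum\kappa_EE$ and the pullback of $H$ is big. Apply Lemma~\ref{lem:round} on $T$ to an element $\varphi$ of $\Gamma$ of this divisor. We obtain a function satisfying \eqref{eq:rho} for all $E\subset T'$. Together with $0$, such functions form a finite-dimensional vector space, which shrinks as $T'$ is blown up. These non-zero spaces therefore have a non-zero intersection. This proves the claim, and by (i) we have $\rho\in\cO$.

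\step5 We prove that $w(\rho s^m)\ge-C$ for all $w\in\cS$.

If $w$ is trivial on $\bar K$, this holds because \eqref{eq:regular} gives $w(s)\ge0$. Otherwise, by \eqref{eq:finite} and Lemma~\ref{lem:real}(1), we are in one of two cases.

\case1 The group $w(\bar K^*)$ is dense in $\bR$.

For every $\gamma>0$, the group $\bar K^*$ is generated by the elements $z$ with $0\le w(z)\le\gamma$. For such elements, \eqref{eq:regular} gives $w(s\bar\xi(\dlog z_1\wedge\dots\wedge\dlog z_r))\ge-r\gamma$. By multilinearity, $w(\bar\xi)\ge-w(s)$. Now \eqref{eq:rho} and Lemma~\ref{lem:real}(2) give
\[w(\rho)+w(\bar\omega)+(d+2)w(H)\ge m\,w(\bar\xi)\ge-m\,w(s),\]
and we conclude by \eqref{eq:finite}.

\case2 The restriction of $w$ to $\bar K$ is proportional to some $\ord_E$.

Rescale $w$ so that this restriction equals $\ord_E$. Then $w$ is still non-negative on $\cG$ and satisfies \eqref{eq:regular}. By \eqref{eq:rho} and \eqref{eq:finite}, it suffices to show that $\kappa_E\le w(s)$. In other words, we need
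\[\beta:=w(s)+\mult_E\bar\xi\ \ge\ \epsilon_{\bar\cF}(E)\,\delta_E.\]
Taking local coordinates at $E$ in \eqref{eq:regular} gives $\beta\ge0$. So we may assume that $E$ is not invariant. Let $\varpi$ be a local equation of $E$, and put $y_0:=y\varpi^{-\mult_E\bar\theta}$.

If $w(y_0)=0$, then $w(y)=\mult_E\bar\xi+\mult_E\bar\omega$, and
\[0\le\tfrac1nw(\bar\phi y^ns^n)=\tfrac1n\mult_E\bar\sigma+\beta.\]
Hence $\beta\ge\delta_E$.

If $w(y_0)\ne0$, then for every $\gamma>0$ there are integers $a$ and $l\ne0$ such that $z_1:=y_0^a\varpi^l$ has $0\le w(z_1)\le\gamma$. Let $\bar\xi_0$ be a local generator of $\det T_{\bar\cF}$. Since $E$ is not invariant, there are $z_2,\dots,z_r$, regular at $E$, such that $\bar\xi_0(d\varpi\wedge dz_2\wedge\dots\wedge dz_r)$ is a unit. The form $\dlog y_0$ is regular along the leaves at $E$, so $\bar\xi_0(dz)/z_1$ has a simple pole on $E$. Thus \eqref{eq:regular} gives $\beta+\gamma-1\ge0$. Hence $\beta\ge1\ge\delta_E$.

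\step6 We lift $\rho$ to $X$.

By Step 5, $\mu(\rho s^m)\ge-C$. By \eqref{eq:member}, $b^l\rho s^m\in\cG$ for an integer $l$ independent of $m$. For $E=Z\times\{\infty\}$ we have $\ord_E(\bar\xi)=-\nu(\xi)$, so \eqref{eq:rho} gives $\deg_{\bar\pi}\rho\le m\nu(\xi)+O(1)$. Each homogeneous component of $b^l\rho s^m$ is an initial form. So there are $a_0,k_1$, independent of $m$, and a non-zero function
\[f\in H^0\big(a_0Q+(m+k_1)\Lambda\big)\quad\text{with}\quad\nu(f)\le m\nu(\xi)+O(1).\]
Multiply $f$ by a fixed non-zero section of $k_2\Lambda-a_0Q$, for some $k_2$, and let $m\to\infty$. This gives $h_\Lambda(\nu)\le\nu(\xi)$.
\end{proof}

\section{Boundedness of polarized foliated varieties}\label{sec:bdd}

\subsection{From adjoint foliated structures to pairs}
Let $Y$ be a smooth projective variety birational to $X$. Let $H\ge0$ be a very ample divisor on $Y$, and let $x_1,\dots,x_d\in H^0(Y,H)$ be algebraically independent. To these data we attach
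\[\omega:=dx_1\wedge\dots\wedge dx_d,\quad K_X:=\dv\omega,\quad H_X:=\sum_{E\subset X}\ord_E(H)E,\quad R:=K_X+(d+1)H_X.\]
Both $H_X$ and $R$ are effective integral divisors. Lemma~\ref{lem:round} gives, for any $\varphi$ and $\nu$, a function $g$ with
\begin{equation}\label{eq:round}
\dv_Xg+R\ge\lfloor\dv_X\varphi\rfloor\qquad\text{and}\qquad\nu(g)\le\nu(\varphi).
\end{equation}

\begin{thm}\label{thm:pair}
Given positive integers $d,c$ and a real number $\epsilon>0$, there is $\epsilon'>0$ with the following property. Assume that
\begin{enumerate}
\item $\fA=(X,\cF,B,t)$ is $\epsilon$-lc of dimension $d$, with $0<t<1$,
\item $D\ge0$ is an $\bR$-divisor with $\vol(D)\le c$,
\item $L:=K_X+D$ and $M:=(1-t)L-\KFA$ are nef and big, and
\item $H_X\le cD$ and $R+\Supp D\le cD$, for some choice of data as above.
\end{enumerate}
Then there is $\Delta\sim_\bQ D$ such that $\Delta\ge\epsilon'D$, the pair $(X,\Delta)$ is $\epsilon'$-lc, and the non-zero coefficients of $\Delta$ are at least $\epsilon'$.
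\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:places} with $P:=cD$, and we put $c_1:=c(d+1)$. Note that
\begin{equation}\label{eq:D}
-c_1D\le K_X,\qquad L\le2P,\qquad(1-t)D=t\KCF+B'+M.
\end{equation}
Let $k\ge c_1$ be a multiple of $c$, to be fixed in Step 3. Put $h:=h_D$ and
\[h_k(u):=\tfrac1k\min\{u(f)\mid0\ne f\in H^0(kD)\}.\]
Then $-\frac1c\|u\|\le h(u)\le h_k(u)\le0$. For $\varphi\in\Gamma((k-c)D)$, the function $g$ in \eqref{eq:round} lies in $H^0(kD)$ by (4). So $kh_k\le(k-c)h$, and
\begin{equation}\label{eq:hk}
h_k(u)-h(u)\le\tfrac1k\|u\|.
\end{equation}
Set $a_1(u):=u(\omega)-c_1h_k(u)$. Since $x_i^{k/c}\in H^0(kD)$, we have
\[a_1(u)\ge u(\omega)-(d+1)\min\{0,u(x_1),\dots,u(x_d)\}.\]
The right side is the log discrepancy on $\bP^d$ of the restriction of $u$ to $\bC(x_1,\dots,x_d)$. Hence $a_1(\ord_E)\ge1$ for every $E$.

Our aim is to show, for some $k$ depending only on $d,c,\epsilon$, that
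\begin{equation}\label{eq:key}
a_0(u):=u(\omega)-h_k(u)-u(L)\ge\tfrac1k\|u\|\qquad\text{for all divisorial }u.
\end{equation}

\step1 Assuming that \eqref{eq:key} fails, we construct a log canonical place.

Since $L$ is nef and big, there are a rational $\ell\in\Gamma(L)$ and a rational $\psi=\psi_1/\psi_2$ of size at most $1$ such that
\[a(u):=u(\omega)-h_k(u)+u(\ell)-\tfrac1ku(\psi)\]
takes a negative value. Take a log resolution of $\omega$, $\ell$, $\psi$ and the linear system $H^0(kD)$. On it, $a$ and $a_1$ are the log discrepancy functions of two sub-pairs with rational coefficients, supported on one simple normal crossing divisor. So there is a rational $\tau\in(0,1)$ such that $(1-\tau)a+\tau a_1$ is non-negative and vanishes at some $\nu=\ord_Z$. In particular, $a(\nu)<0$.

Let $f\in H^0(kD)$ be general, and put
\[\beta:=1-\tau+\tau c_1\le c_1,\qquad\varphi:=f^{-\beta/k}\,\ell^{1-\tau}\,\psi^{-(1-\tau)/k}.\]
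Then $\nu(f)=kh_k(\nu)$. Since $\beta/k\le1$, Bertini's theorem gives $u(\omega)+u(\varphi)\ge0$ for all divisorial $u$, with equality at $\nu$. The element $\varphi$ is rational of size at most $d+4$.

\step2 We prove that $A(\nu,\fA)\le\frac{c_1+3}{k}\|\nu\|$.

Put
\[G:=\beta\big(D+\tfrac1k\dv f\big)+\tfrac1k(P+\dv\psi_1)=\beta'D+\dv\chi,\]
where $\beta':=\beta+c/k$ and $\chi:=f^{\beta/k}\psi_1^{1/k}$. Then $G\ge0$. The inequalities $K_X\ge-c_1D$, $K_X+\dv\ell\ge-D$ and $\dv\psi\le P+\dv\psi_1$ give $K_X+\dv\varphi+G\ge0$. By \eqref{eq:hk},
\[\nu(\chi)-\beta'h(\nu)\le\tfrac{c_1+1}{k}\|\nu\|.\]
For $\mu\in\Gamma(M)$, let $G':=G+\frac1t(B'+M+\dv\mu)\ge G$. By \eqref{eq:D},
\[\KCF+G'=\big(\beta'+\tfrac{1-t}{t}\big)D+\dv(\chi\mu^{1/t}),\]
which is big. Theorem~\ref{thm:sections}, applied to $G'$ and a power of $\varphi\omega$, gives
\[\big(\beta'+\tfrac{1-t}{t}\big)h(\nu)-\nu(\chi)-\tfrac1t\nu(\mu)\le\nu(\xi).\]
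Since $M$ is nef and big, we can let $\nu(\mu)$ tend to $-\nu(M)$. We obtain
\[\nu(M)-t\,\nu(\xi)\le-(1-t)h(\nu)+\tfrac{c_1+1}{k}\|\nu\|.\]
Now \eqref{eq:A} and $\KFA=(1-t)L-M$ give
\[A(\nu,\fA)\le(1-t)\big(\nu(\omega)-\nu(L)-h(\nu)\big)+\tfrac{c_1+1}{k}\|\nu\|.\]
By \eqref{eq:hk} and $-\nu(L)\le\nu(\ell)$, the bracket is at most $a(\nu)+\frac2k\|\nu\|$. Since $a(\nu)<0$, the estimate follows.

\step3 We obtain a contradiction for $k$ large.

By Proposition~\ref{prop:coordinates}, $\nu$ is monomial in polynomials $y_1,\dots,y_d$ of degree at most $m$, where $m$ depends only on $d,c$. Apply Lemma~\ref{lem:Dirichlet} with $\eta:=\epsilon/(4dm+4)$ to get $C$, $q$ and $\cU$.

Put $y:=y_1\cdots y_d$ and $\lambda:=\det(\partial y_i/\partial x_j)$. Let $\zeta$ be a general linear combination of the functions $y\,\xi(\dlog y_I)$, where $|I|$ is the rank of $\cF$. Then
\[y,\lambda\in H^0(dmP),\qquad\zeta\in H^0(\KCF+(dm+1)P).\]
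For $u\in\cU\cup\{\nu\}$ we have $u(\omega)=u(y/\lambda)$ and $u(\xi)=u(\zeta/y)$. Since $L$ and $M$ are nef and big, on this finite set $A(u,\fA)$ is approximated arbitrarily well by $u(\phi)$, where
\[\phi=\frac{y\,\ell_1^{1-t}}{\lambda^{1-t}\,\zeta^t\mu_1},\qquad\ell_1\in\Gamma(L),\quad\mu_1\in\Gamma(M).\]
By \eqref{eq:D} we have $t\KCF+M\le P$, so $\phi$ has size at most $2dm+2$. The valuations in $\cU$ are $\bZ$-valued and $\fA$ is $\epsilon$-lc. Using Step 2, we get
\[\epsilon\le\min_{u\in\cU}A(u,\fA)\le qA(\nu,\fA)+\frac\epsilon2\le\frac{C(c_1+3)}{k}+\frac\epsilon2.\]
This is impossible once $k>2C(c_1+3)/\epsilon$. We fix such a $k$, and \eqref{eq:key} is proved.

\step4 We construct $\Delta$.

For $u=\ord_E$ we have $a_1(u)\ge1$, $c_1|h_k(u)|\le(d+1)\|u\|$ and $u(L)\le2\|u\|$. So $a_0(u)\ge1-(d+3)\|u\|$. Together with \eqref{eq:key}, this gives $a_0(u)\ge(1+k(d+3))^{-1}$.

Take a log resolution of $\omega$, $L$ and $H^0(kD)$, and then a general $f\in H^0(kD)$. With $\gamma:=1/(2k)$, set
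\[\Delta:=\gamma D+(1-\gamma)\big(D+\tfrac1k\dv f\big).\]
The crepant boundary on the resolution has simple normal crossing support. The moving part of $\dv f$ has coefficient at most $1/k$ in it. Every other prime divisor on the resolution, with valuation $u$, has log discrepancy
\[a_0(u)+\gamma h_k(u)\ge\tfrac12a_0(u)\]
by \eqref{eq:key}. So the log discrepancies of $(X,\Delta)$ are bounded from below in terms of $d$ and $k$. By (4), the coefficients of $\Delta$ along $\Supp D$ are at least $\gamma/c$. Its other coefficients are multiples of $(1-\gamma)/k$. This proves the theorem.
\end{proof}

A first application, in which uniformity plays no role, controls the singularities of the ambient variety. For surfaces, compare \cite[Proposition~2.7]{CZ26}.

\begin{cor}\label{cor:ambient}
Let $\fA=(X,\cF,B,t)$ be $\epsilon$-lc, with $\epsilon>0$ and $0<t<1$. Then $X$ is of klt type, and it has a small $\bQ$-factorialization $X'$ that is $\epsilon$-lc.
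\end{cor}
\begin{proof}
Fix any $Y,H,x_i$. Choose an ample Cartier divisor $L\ge K_X+H_X+R$ with $(1-t)L-\KFA$ ample. Theorem~\ref{thm:pair} applies to $D=L-K_X$ for some $c$, so $(X,\Delta)$ is klt for some $\Delta$. By \cite[Corollary~1.4.3]{BCHM10}, $X$ has a small $\bQ$-factorialization $X'$, and $X'$ is klt.

We work on $X'$. Let $\theta=\iota_\xi\omega$, and write locally $n(K_{X'}-\KCF)=\dv g$. The cover obtained by adjoining $g^{1/n}$ is \'etale in codimension one, hence klt, and $g^{-1/n}\theta$ is a reflexive form on it. Such forms are regular on every resolution \cite[Theorem~1.4]{GKKP11}. So $u(\theta)\ge u(K_{X'}-\KCF)$ for all divisorial $u$; that is,
\[-u(\xi)-u(\KCF)\le u(\omega)-u(K_{X'}).\]
Since $B'\ge0$, \eqref{eq:A} gives $A(u,\fA)\le u(\omega)-u(K_{X'})$. The right side is the log discrepancy of $u$ on $X'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
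Fix $d$ and $\epsilon,\delta,v>0$. The structures $\fA=(X,\cF,B,t)$ of dimension $d$ that satisfy (1)--(5) of Theorem~\ref{intro:main} for some integral divisor $N$ are log bounded. If $N\ge0$, then $\Supp N$ may be added to $\Supp B$.
\end{thm}
\begin{proof}
Below, $C$ denotes various constants that depend only on $d,\epsilon,\delta,v$. Let $X'$ be as in Corollary~\ref{cor:ambient}. We identify divisors on $X$ and on $X'$, and write $D_1\preceq D_2$ if $D_2-D_1$ is pseudo-effective on $X'$. Put $\Pi:=\KFA+2N$. It is nef and big, and $N\preceq\Pi$.

\step1 We bound $K_X$, $\KCF$ and $\Supp B$ by multiples of $\Pi$.

Let $m_0,l_0$ be given by Theorem~\ref{thm:Birkar}(1), which applies on $X'$. Then $K_X+l_0N\succeq0$. Let $p:U\to X'$ be a log resolution with reduced exceptional divisor $E$. For an ample $\bQ$-divisor $A$ on $U$, choose a general boundary $\Theta\sim_\bQ l_0p^*N+A$. Since $X'$ is lc, $K_U+E+\Theta$ is pseudo-effective. Apply Theorem~\ref{thm:CP}, push forward, and let $A$ tend to zero. This gives $\KCF+l_0N\succeq0$. All three terms on the left of
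\[(1-t)(K_X+l_0N)+t(\KCF+l_0N)+B'=\KFA+l_0N\preceq C\Pi\]
are therefore pseudo-effective. Since $t,1-t\ge\delta$ and $B'\ge\delta^2\Supp B$, each of $K_X$, $\KCF$ and $\Supp B$ is $\preceq C\Pi$.

\step2 We choose a bounded birational model.

By Theorem~\ref{thm:Birkar}(1), there are effective integral divisors
\[S_1\sim m_0K_X+l_0N,\qquad S_2\sim S_1+N,\qquad S_3\sim S_1+\KCF+l_0N,\]
and $|S_1|$ is birational. Its image has degree at most $\vol(S_1)\le C$, so it lies in a bounded family of embedded varieties. Resolving this family, we get a resolution $Y$ of the image and a very ample $H\ge0$ on $Y$ with $H_X\preceq CS_1$. Choose $x_1,\dots,x_d\in H^0(Y,H)$ as above, and set
\[\Sigma:=S_1+S_2+S_3+\Supp B+H_X+R.\]
If $N\ge0$, add $N$ to $\Sigma$ as well. Then $\Sigma$ is an effective integral divisor, and $\Sigma\preceq C\Pi$.

\step3 We verify the hypotheses of Theorem~\ref{thm:pair}.

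Put $l:=l_0+2$ and $L_0:=\frac{2}{1-t}(\KFA+lN)$. Both $L_0$ and $(1-t)L_0-\KFA=\KFA+2lN$ are nef and big. We have
\[L_0-K_X=\tfrac12L_0+\tfrac1{1-t}(t\KCF+B'+lN),\]
so Step 1 gives $\Pi\preceq L_0-K_X\preceq C\Pi$. The classes of $K_X$, $\KCF$ and $N$ lie in the span of $S_1,S_2,S_3$. Hence $L_0-K_X\sim_\bR D_1$ for some $\bR$-divisor $D_1$ supported on $\Sigma$.

Choose a positive integer $k\le C$ such that $kD_1-3\Sigma$ is big, and let $\varphi\in\Gamma(kD_1-3\Sigma)$. By \eqref{eq:round}, there is $g$ with
\[\dv g+R\ge\lfloor3\Sigma-kD_1\rfloor\ge2\Sigma-kD_1.\]
Thus $D:=D_1+\frac1k\dv g$ satisfies $kD\ge\Sigma$, and $kD$ is integral away from $\Sigma$. It follows that $H_X\le kD$ and $R+\Supp D\le2kD$. Moreover, $\vol(D)\le C$ and $K_X+D\sim_\bR L_0$. So Theorem~\ref{thm:pair} applies with $c\le C$.

\step4 We conclude.

We obtain an $\epsilon'$-lc pair $(X,\Delta)$ with non-zero coefficients at least $\epsilon'$, where $\epsilon'$ depends only on $d,\epsilon,\delta,v$. The divisor $K_X+\Delta\sim_\bR L_0$ is nef, and $\vol(K_X+\Delta+N)\le C$. By Theorem~\ref{thm:Birkar}(2), there is a very ample divisor $A$ on $X$ with $A^d\le C$ and $A^{d-1}\cdot\Supp\Delta\le C$. Since $\Sigma\le kD\le(k/\epsilon')\Delta$, we get $A^{d-1}\cdot\Sigma\le C$. This bounds the degree of $\Supp B$, and that of $N$ when $N\ge0$. Finally, $A^{d-1}\cdot\KCF\le A^{d-1}\cdot S_3\le C$. The theorem follows from Proposition~\ref{prop:criterion}.
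\end{proof}

\subsection{An application to volumes}

\begin{cor}\label{cor:CY}
Fix $d$ and $\epsilon,\delta,v>0$. Suppose that $\fA$ has dimension $d$, satisfies (1)--(3) of Theorem~\ref{intro:main}, and has $\KFA\equiv0$. If $N$ is a nef and big integral divisor with $\vol(N)\le v$, then $\vol(N)$ lies in a finite set of rational numbers that depends only on $d,\epsilon,\delta,v$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:ambient}, $X$ lies in a bounded family and is of klt type. By \cite[Theorem~1.2]{HJ26}, the $\bQ$-Cartier integral divisors on such varieties have bounded Cartier index. So $pN$ is Cartier for a fixed $p$, and $p^d\vol(N)$ is a positive integer at most $p^dv$.
\end{proof}

\section{The range of the adjoint parameter}\label{sec:example}
The foliations below are the standard ones on irreducible quotients of the bidisc, known as examples where abundance fails \cite{McQ08}. The point is to polarize a whole tower of such quotients by means of one fixed curve.

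\begin{thm}\label{thm:example}
There are $X_n,\cF_n,N_n,t_n$ and $v$ as in Theorem~\ref{intro:example}. In particular, the condition $t\le1-\delta$ in Theorem~\ref{intro:main} can be replaced neither by $t<1$ nor by $t=1$, even for smooth surfaces.
\end{thm}
\begin{proof}
\step1 We construct the surfaces.

Let $\mathfrak o$ be an order in the quaternion algebra over $\bQ$ that is ramified exactly at $7$ and $17$. These primes split in $\bQ(\sqrt2)$. So the algebra remains a division algebra over $\bQ(\sqrt2)$, and it splits at both real places. Let $\Gamma_0$ be the group of norm one elements of $\mathfrak o\otimes\bZ[\sqrt2]$ that are congruent to $1$ modulo $3$. It is a torsion-free cocompact lattice in $\mathrm{SL}_2(\bR)^2$, and both projections are injective on it. Put
\[\Gamma_n:=\Gamma_0\cap\big(\mathfrak o\otimes\bZ[2^n\sqrt2]\big),\qquad X_n:=(\mathbb H\times\mathbb H)/\Gamma_n.\]
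The $\Gamma_n$ form a decreasing sequence of subgroups of finite index. Their intersection $\Gamma_\infty=\Gamma_0\cap\mathfrak o$ is a cocompact Fuchsian group acting diagonally, so it has infinite index. Hence $K_{X_n}^2\to\infty$.

The two factors give $K_{X_n}=L_1+L_2$, where $L_1,L_2$ are nef and $L_1^2=L_2^2=0$. Let $\cF_n$ be the regular foliation tangent to the first factor, so that $K_{\cF_n}=L_1$.

\step2 We show that $(X_n,\cF_n,0,t)$ is $1$-lc for every $t\in[0,1]$.

Since $X_n$ is smooth, it suffices to treat $t=1$. The stabilizer of $\mathbb H\times\{z\}$ in $\Gamma_n$ embeds in $\mathrm{SO}_2$, so it is abelian. Thus no leaf is compact, and every curve on $X_n$ is non-invariant and has log discrepancy $1$. Now let $E$ be centred at a point. Let $\xi$ generate $\cF_n$ there, and let $x$ be a function vanishing at the point with $\xi(dx)$ a unit. By \eqref{eq:logorder}, the log discrepancy of $E$ is $-\ord_E(\xi)\ge\ord_E(x)\ge1$.

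\step3 We construct the polarizations.

Let $C_n\subset X_n$ be the image of the diagonal. It is dominated by the fixed curve $C:=\mathbb H/\Gamma_\infty$, on which both $L_i$ pull back to $K_C$. Hence
\[0<e_n:=L_1\cdot C_n=L_2\cdot C_n\le\deg K_C.\]
The surface $X_n$ contains no rational curves, so adjunction gives $C_n^2\ge-2e_n$. The Hodge index theorem, applied to $C_n$ and $K_{X_n}$, gives $C_n^2\le4e_n^2$.

Put $N_n:=C_n+2L_1$. Then $N_n\cdot C_n\ge0$, so $N_n$ is nef. Moreover, $N_n^2=C_n^2+4e_n$ is positive and bounded. Let $t_n:=1-1/(L_1\cdot L_2)$. For $t\in[t_n,1]$, the divisor $\KFA=L_1+(1-t)L_2$ is nef, and
\[\KFA^2=2(1-t)L_1\cdot L_2\le2,\qquad\KFA\cdot N_n=e_n+(1-t)(e_n+2L_1\cdot L_2)\le2e_n+2.\]
So $\vol(\KFA+2N_n)$ is bounded independently of $n$ and $t$.
\end{proof}

\begin{remark}\label{rem:lower}
The two lower bounds in Theorem~\ref{intro:main} are necessary as well. Let $N$ be a very ample divisor on an abelian surface $X$, and let $n\ge2$. A general section of $T_X(nN)$ defines a foliation $\cF_n$ with $n^2N^2$ non-degenerate singular points, which are log canonical. The structures $(X,\cF_n,0,1/n)$ are $\frac12$-lc with $\KFA\sim_\bQ N$, but the foliations are unbounded. Similarly, for $\cF=T_X$ and $B=\frac1nC_n$ with $C_n\in|nN|$ smooth, the supports of the boundaries are unbounded. In both examples $X$ is fixed. We do not address whether the varieties $X$ alone remain bounded without these two lower bounds.
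\end{remark}

\end{document}
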